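\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\prob{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\hau{\mathcal{H}}
\def\leb{\mathcal{L}}
\def\Hdim{\operatorname{dim_{H}}}
\def\Pdim{\operatorname{dim_{P}}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\ind{\mathbf{1}}
\def\bpsi{\overline{\psi}}
\def\bj{\mathbf{j}}
\def\Xseq{\mathrm{X}}
\def\Yseq{\mathrm{Y}}
\def\Acal{\mathcal{A}}
\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Kcal{\mathcal{K}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Qcal{\mathcal{Q}}
\def\Wcal{\mathcal{W}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{pb}{Problem}
\newtheorem*{mpb}{Problem}
\theoremstyle{definition}
\newtheorem{df}{Definition}

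\begin{document}

\title[Twisted approximation on manifolds and fractals]{Twisted Diophantine approximation\\ on manifolds and fractals, without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a real $d\times m$ matrix. We study the points of a given subset $G$ of the torus that are approximated by the orbit $(Aq)_{q\in\Z^{m}}$, at a rate which may depend on the coordinate and need not be monotonic in $q$. We prove that, for Lebesgue almost every $A$, these points form a set with the same Hausdorff dimension as if the orbit were replaced by independent uniform random points. This holds for every Souslin set $G$. The only assumptions are that the rates tend to zero and are polynomially comparable to one another, and the latter cannot be removed. We deduce an explicit dimension formula for weighted twisted approximation on every connected real analytic submanifold. We also obtain the expected formula on fractal sets, such as the middle-third Cantor set, along every sequence of distinct integers, with no growth or arithmetic condition.
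\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%

In twisted Diophantine approximation, whose metric theory goes back to Kurzweil~\cite{Kurzweil}, one fixes a real $d\times m$ matrix $A$ and asks which points of the torus $\T^{d}=\R^{d}/\Z^{d}$ are well approximated by the points $Aq$, for $q\in\Z^{m}$. We are concerned with the situation where both the target and the vector $q$ are constrained.

\begin{mpb}
Let $G$ be a submanifold or a fractal subset of $\T^{d}$. For a typical matrix $A$, how large is the set of points of $G$ that are approximated at a given rate by the points $Aq$, when $q$ runs through a prescribed set of integer vectors?
\end{mpb}

To make this precise, let $\Psi=(\psi_{1},\ldots,\psi_{d})$ be a tuple of functions from $\Z^{m}_{*}=\Z^{m}\setminus\{0\}$ to $[0,1/2]$, and let
\[
\Wcal(A,\Psi)=\left\{\xi\in\T^{d} \:\bigl|\: \|(Aq-\xi)_{i}\|<\psi_{i}(q) \text{ for all } i, \text{ for i.m. } q\in\Z^{m}_{*}\right\}.
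\]
Here, $\|\,\cdot\,\|$ is the distance to the nearest integer (or integer vector, in the supremum norm), and ``i.m.'' means infinitely many. The functions $\psi_{i}$ may vanish, so restricting $q$ is a special case of dropping monotonicity. We wish to compute the Hausdorff dimension of $\Wcal(A,\Psi)\cap G$.

Much is known when $G$ is the whole torus. Bugeaud~\cite{Bugeaud} and Schmeling and Troubetzkoy~\cite{ST} showed that the real numbers $\xi$ with $\|n\alpha-\xi\|<n^{-\nu}$ infinitely often form a set of dimension $1/\nu$, for every irrational $\alpha$ and every $\nu>1$. Matrices were treated by Bugeaud and Chevallier~\cite{BC}, and weights by Hussain and Ward~\cite{HW}. Restricted denominators were studied by Kristensen and Persson~\cite{KP}, and by Hauke and Ram\'\i rez~\cite{HR}.

Less is known when $G$ is a null set. For the middle-third Cantor set $K$, Bugeaud and Durand~\cite{BD} proved that for almost every real $\alpha$ and every $\nu\geq 1$,
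\begin{equation}\label{eq:cantor}
\Hdim\left\{\xi\in K \:\bigl|\: \|a_{n}\alpha-\xi\|<n^{-\nu} \text{ for i.m. } n\right\}=\frac{1}{\nu}+\frac{\log 2}{\log 3}-1
\end{equation}
whenever the right-hand side is nonnegative, provided that the integers $a_{n}$ grow so fast that $\log(a_{n+1}/a_{n})/\log n\to\infty$. More recently, Hauke, Shubin, Stefanescu and Zafeiropoulos~\cite{HSSZ} developed a percolation approach to coverings of the circle and to such intersections, for lacunary and other arithmetic sequences. As far as we know, all the available results of this kind require a growth or arithmetic condition on the sequence, and no dimension formula has been given on manifolds.

These conditions serve to make the orbit look independent. Indeed, the set $\Ecal(\Xseq,\Psi)$ obtained by replacing the points $Aq$ with independent uniform random points $X_{q}$ is well understood, see~\cite{JJKLS,JJKLSX,LSX,Persson}. There is a real obstruction to treating an arbitrary orbit in this way: the examples of Duffin and Schaeffer~\cite{DS} and of Marstrand~\cite{Marstrand} show that the visits of $(n\alpha)_{n\geq 1}$ to suitable targets can be very far from independent. Our main result is that the Hausdorff dimension does not detect this obstruction. Let $\bpsi=\max_{i}\psi_{i}$.

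\begin{df}\label{df:moderate}
The tuple $\Psi$ is {\em moderate} if $\bpsi(q)\to 0$ as $|q|\to\infty$, and there is a real $L\geq 1$ such that $\psi_{i}(q)\geq\bpsi(q)^{L}$ for all $i$ and $q$.
\end{df}

The second condition is void when the functions $\psi_{i}$ coincide, and in particular on the circle. We show that, for every moderate $\Psi$ and every Souslin set $G$,
\begin{equation}\label{eq:transfer}
\Hdim(\Wcal(A,\Psi)\cap G)=\Hdim(\Ecal(\Xseq,\Psi)\cap G)
\end{equation}
for almost every $A$ and almost every $\Xseq$; see Theorem~\ref{thm:transfer}. The second condition in Definition~\ref{df:moderate} cannot be removed.

This leads to an explicit answer to the above problem on every connected real analytic submanifold, for ordered moderate weights and with no curvature assumption (Theorem~\ref{thm:manifold}). For instance, let $\mathcal{C}$ be a connected analytic plane curve that is not contained in a horizontal line, let $(a_{n})_{n\geq 1}$ be any sequence of distinct positive integers, and let $0<\nu_{1}\leq\nu_{2}$. For almost every $(\alpha_{1},\alpha_{2})$, the set
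\[
\left\{(\xi_{1},\xi_{2})\in\mathcal{C} \:\bigl|\: \|a_{n}\alpha_{1}-\xi_{1}\|<n^{-\nu_{1}} \text{ and } \|a_{n}\alpha_{2}-\xi_{2}\|<n^{-\nu_{2}} \text{ for i.m. } n\right\}
\]
has dimension $\min\{1,(1-\nu_{1})/\nu_{2}\}$ if $\nu_{1}<1$, and is empty if $\nu_{1}>1$. For equal weights, we also get an explicit answer on every Souslin set whose Hausdorff and packing dimensions agree (Theorem~\ref{thm:fractal}). In particular, whenever its right-hand side is positive, \eqref{eq:cantor} holds for {\em every} sequence of distinct positive integers.

We bound dimensions from below by showing that a set meets the limit set of a fractal percolation, and we obtain hitting properties from the Baire category theorem. This scheme is due to Khoshnevisan, Peres and Xiao~\cite{KPX}, and was applied to covering sets in~\cite{BD,LSX}. Two observations allow us to run it without independence. First, an arbitrarily small change in the percolation parameter leaves a polynomial margin in the hitting problem. Second, a mean square estimate with subpolynomial loss holds for all sets of multipliers and all targets of polynomial complexity, so that no information on the Fourier transform of the target is needed.

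The general results are stated in Section~\ref{sec:general}. They are applied to manifolds in Section~\ref{sec:manifold} and to fractal sets in Section~\ref{sec:fractal}. Section~\ref{sec:remarks} discusses their sharpness and some questions that we leave open. Their proofs are given in Section~\ref{sec:proofs}, and the mean square estimate is established in Section~\ref{sec:meansquare}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation by a typical orbit: general results}\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations and recalls}\label{subsec:notations}

We write $\leb$ for the Haar probability measure on a torus, $\hau^{s}$ and $\hau^{s}_{\infty}$ for the Hausdorff measure and content, and $\Hdim$ and $\Pdim$ for the Hausdorff and packing dimensions; see~\cite{Falconer}. By convention, the empty set has dimension zero and $\hau^{0}$ is the counting measure. A Souslin set is a continuous image of a Polish space. Every Borel set is a Souslin set.

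Given $\Psi$, let $\Dcal$ be the set of all $q\in\Z^{m}_{*}$ with $\bpsi(q)>0$. Unless otherwise stated, sums over $q$ are taken over $\Dcal$. Let $R(q)$ be the open symmetric box formed by the points $\xi\in\T^{d}$ with $\|\xi_{i}\|<\psi_{i}(q)$ for all $i$.

A {\em uniform family} is a family $\Yseq=(Y_{q})_{q\in\Z^{m}_{*}}$ of random points of $\T^{d}$, each with law $\leb$. Their joint law is arbitrary. We set
\[
\Ecal(\Yseq,\Psi)=\left\{\xi\in\T^{d} \:\bigl|\: \xi\in Y_{q}+R(q) \text{ for i.m. } q\right\}.
\]
In the {\em independent family}, denoted by $\Xseq$, the points are independent. In the {\em Kronecker family}, $Y_{q}=Aq$, where $A$ is uniformly distributed on $\T^{d\times m}$. The latter is a uniform family because $A\mapsto Aq$ is a surjective homomorphism, and the corresponding set is $\Wcal(A,\Psi)$.

Let $t\in(0,d)$. Mark each proper closed dyadic subcube of $[0,1]^{d}$ with probability $2^{-t}$, independently, and say that a cube survives if it is marked, as well as all its ancestors other than $[0,1]^{d}$. Take the union of the surviving cubes of each generation, and intersect over the generations. The projection of this compact set to $\T^{d}$ is the {\em fractal percolation set} $Q_{t}$. It is always taken independent of the uniform families under consideration. By a theorem of Hawkes~\cite{Hawkes} and Lyons~\cite{Lyons}, every Souslin set $F\subseteq\T^{d}$ satisfies
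\begin{equation}\label{eq:hawkes}
\Hdim F>t \quad\Longrightarrow\quad \prob(F\cap Q_{t}\neq\emptyset)>0 \quad\Longrightarrow\quad \Hdim F\geq t.
\end{equation}
We need two more elementary facts. A ball $B$ of radius $r\leq 1/2$ meets at most $6^{d}$ dyadic cubes with side length in $(r/2,r]$, whence
\begin{equation}\label{eq:percball}
\prob(B\cap Q_{t}\neq\emptyset)\leq 6^{d}r^{t}.
\end{equation}
Moreover, if $Q_{s}$ and $Q'_{t}$ are independent and $s+t<d$, the cubes marked in both constructions define a copy of $Q_{s+t}$ such that
\begin{equation}\label{eq:percinter}
Q_{s+t}\subseteq Q_{s}\cap Q'_{t}.
\end{equation}

If $G$ is a Souslin set, an event such as $\{\Ecal(\Yseq,\Psi)\cap G\cap Q_{t}\neq\emptyset\}$ is the projection of a Souslin set of triples $(\Yseq,Q_{t},\xi)$. It is thus universally measurable~\cite[Theorem~21.10]{Kechris}, which justifies our uses of Fubini's theorem.

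\subsection{Hitting a Souslin set}

For $F\subseteq\T^{d}$ and $\eta\geq 0$, let
\[
\Sigma_{\eta}(F)=\sum_{q}\bpsi(q)^{\eta}\,\leb(F+R(q)).
\]
The sets $F+R(q)$ are open, so this makes sense for every $F$.

\begin{df}
A subset of $\T^{d}$ is {\em $\eta$-thin} if it can be covered by countably many sets $F$ with $\Sigma_{\eta}(F)<\infty$.
\end{df}

\begin{thm}\label{thm:hit}
Let $\Psi$ be moderate, and let $G\subseteq\T^{d}$ be a Souslin set.
\begin{enumerate}
\item\label{item:hit1} If $G$ is $0$-thin and $\Yseq$ is a uniform family, then $\Ecal(\Yseq,\Psi)\cap G=\emptyset$ almost surely.
\item\label{item:hit2} If $G$ fails to be $\eta$-thin for some $\eta>0$, and $\Yseq$ is the Kronecker family or the independent family, then $\Ecal(\Yseq,\Psi)\cap G\neq\emptyset$ almost surely.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{subsec:proofhit}. For the Kronecker family, one cannot take $\eta=0$ in~(\ref{item:hit2}), see Section~\ref{subsec:sharp}.

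\subsection{Size of the intersection with a Souslin set}

The gap between the two parts of Theorem~\ref{thm:hit} disappears at the level of dimensions. Let $\sigma(G,\Psi)$ be the supremum of the reals $t\in(0,d)$ such that
\begin{equation}\label{eq:defsigma}
\prob(\Ecal(\Yseq,\Psi)\cap G\cap Q_{t}\neq\emptyset)>0 \quad\text{for some uniform family } \Yseq,
\end{equation}
with $\sup\emptyset=0$. The next result, proved in Section~\ref{subsec:prooftransfer}, contains~\eqref{eq:transfer}.

\begin{thm}\label{thm:transfer}
Let $\Psi$ be moderate, and let $G\subseteq\T^{d}$ be a Souslin set. For every uniform family $\Yseq$, almost surely,
\[
\Hdim(\Ecal(\Yseq,\Psi)\cap G)\leq\sigma(G,\Psi).
\]
Equality holds almost surely for the Kronecker family and for the independent family.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the approximation on manifolds}\label{sec:manifold}
%%%%%%%%%%%%%%%%%%%%%%%%%%

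In this section, $\Psi$ is moderate and $\psi_{1}\geq\ldots\geq\psi_{d}$. We set $\psi_{0}=1$. Let $\Mcal$ be a connected real analytic submanifold of $\R^{d}$ with dimension $k$; we use the same letter for its image in $\T^{d}$. For $1\leq j\leq d$, let $r_{j}$ be the maximal rank on $\Mcal$ of the map $x\mapsto(x_{j},\ldots,x_{d})$, and let $r_{d+1}=0$. For $s\in[0,k]$ and $q\in\Dcal$, define
\begin{equation}\label{eq:defTheta}
\Theta^{s}_{\Mcal}(q)=\prod_{j=1}^{d}\psi_{j}(q)\left(\frac{\psi_{j-1}(q)}{\psi_{j}(q)}\right)^{\min\{r_{j},k-s\}}.
\end{equation}
When all the functions $\psi_{j}$ are equal to $\psi$, this is simply $\psi(q)^{d-k+s}$.

\begin{thm}\label{thm:manifold}
For Lebesgue almost every matrix $A$,
\[
\Hdim(\Wcal(A,\Psi)\cap\Mcal)=\inf\Bigl\{s\in[0,k] \:\Big|\: \sum_{q}\Theta^{s}_{\Mcal}(q)<\infty\Bigr\},
\]
where $\inf\emptyset=k$. If the series converges for $s=0$, the intersection is empty for almost every $A$.
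\end{thm}

For the curve of Section~\ref{sec:intro}, we have $r_{1}=r_{2}=1$ and $\Theta^{s}_{\mathcal{C}}=\psi_{1}\psi_{2}^{s}$, which gives the result announced there. We now deduce Theorem~\ref{thm:manifold} from Theorem~\ref{thm:transfer}.

\subsection{Local structure}

Call a point of $\Mcal$ regular if all the above maps have maximal rank there. By analyticity and connectedness, the other points lie, in each connected chart, in the zero set of a nonzero analytic function $g$. This zero set is covered by the sets $\{\partial^{\beta}g=0,\ \nabla\partial^{\beta}g\neq 0\}$, where $\beta$ runs through the multi-indices. Hence, the nonregular points are covered by countably many connected analytic submanifolds $\Ncal\subseteq\Mcal$ with dimension $k-1$. The ranks attached to such an $\Ncal$ do not exceed those of $\Mcal$, and the quotients in~\eqref{eq:defTheta} are at least one, so
\begin{equation}\label{eq:monotone}
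\Theta^{s}_{\Ncal}\leq\Theta^{s}_{\Mcal} \qquad\text{for } 0\leq s\leq k-1.
\end{equation}

Let $I=\{i_{1}<\ldots<i_{k}\}$ be the set of indices $j$ with $r_{j}>r_{j+1}$. At a regular point, the forms $\dd x_{i}$, for $i\in I$ and $i\geq j$, are a basis of the span of $\dd x_{j},\ldots,\dd x_{d}$. Thus, $u=x_{I}=(x_{i})_{i\in I}$ is a local chart, and each coordinate $x_{j}$ with $j\notin I$ is locally a function $\ph_{j}(u)$ of those $u_{i}$ with $i>j$. The regular points are therefore covered by countably many {\em patches} with diameter less than $1/4$, each of which is the graph, over an open cube $V\subseteq\R^{I}$, of functions that satisfy
\begin{equation}\label{eq:triangular}
|\ph_{j}(u)-\ph_{j}(u')|\leq C\max_{i\in I,\,i>j}|u_{i}-u'_{i}| \qquad (j\notin I)
\end{equation}
for some $C\geq 1$, an empty maximum being zero. Finally, $r_{j}=\#\{i\in I\:|\:i\geq j\}$. Collecting the powers of each $\psi_{j}$ in~\eqref{eq:defTheta}, we get $\Theta^{s}_{\Mcal}=\pi\,\Phi^{s}$, where
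\[
\pi(q)=\prod_{j\notin I}\psi_{j}(q)
\qquad\text{and}\qquad
\Phi^{s}(q)=\psi_{i_{1}}(q)\cdots\psi_{i_{p}}(q)\,\psi_{i_{p+1}}(q)^{s-p}.
\]
Here, $p$ is the integer with $p<s\leq p+1$, and $\Phi^{0}=1$.

\subsection{The upper bound}

We show by induction on $k$ that, for every uniform family $\Yseq$ and every $s\in[0,k]$,
\begin{equation}\label{eq:manifoldup}
\sum_{q}\Theta^{s}_{\Mcal}(q)<\infty \qquad\Longrightarrow\qquad \hau^{s}(\Ecal(\Yseq,\Psi)\cap\Mcal)=0 \quad\text{almost surely}.
\end{equation}
For $k=0$, this is the Borel--Cantelli lemma. For $k\geq 1$, the submanifolds $\Ncal$ contribute nothing: this is clear if $s>k-1$, and follows from~\eqref{eq:monotone} and the induction hypothesis otherwise. It remains to consider a patch $P$.

By~\eqref{eq:triangular} and the ordering of the weights, if two points of $P+R(q)$, viewed in $\R^{d}$, have the same coordinates in $I$, then their $j$-th coordinates differ by at most $2(C+1)\psi_{j}(q)$. By Fubini's theorem, $Y_{q}+R(q)$ meets $P$ with probability $O(\pi(q))$. This settles the case $s=0$.

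If $s>0$, note that $P\cap(Y_{q}+R(q))$ is a Lipschitz image of a subset of a box with side lengths $2\psi_{i}(q)$, $i\in I$. Cutting this box into cubes with side length $\psi_{i_{p+1}}(q)$, we see that the $\hau^{s}_{\infty}$-content of the intersection is $O(\Phi^{s}(q))$. The sum of $\Phi^{s}(q)$ over all $q$ such that $Y_{q}+R(q)$ meets $P$ has finite expectation, so its tails tend to zero almost surely. This yields~\eqref{eq:manifoldup}.

\subsection{The lower bound}

By Theorem~\ref{thm:transfer}, we may work with the independent family $\Xseq$. We use the following result of Persson~\cite{Persson}, which extends~\cite{JJKLS}. Let $(U_{n})$ be nonempty open subsets of $\T^{k}$, let $(Z_{n})$ be independent uniform points of $\T^{k}$, and let $0<s<k$. If
\[
\sum_{n}\frac{\leb(U_{n})^{2}}{I_{s}(U_{n})}=\infty,
\qquad\text{where}\qquad
I_{s}(U)=\iint_{U\times U}\frac{\dd x\,\dd y}{\|x-y\|^{s}},
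\]
then $\limsup_{n}(Z_{n}+U_{n})$ almost surely has dimension at least $s$ in every nonempty open set.

Let $s\in(0,k)$ be a noninteger such that $\sum_{q}\Theta^{s}_{\Mcal}(q)=\infty$, and fix a patch $P$. View $V$ as a subset of $\T^{k}$, and extend the functions $\ph_{j}$ by zero outside $V$. Let $Z_{q}=(X_{q})_{I}$, and let $\chi_{q}$ be the indicator of the event
\[
\|(X_{q})_{j}-\ph_{j}(Z_{q})\|<\psi_{j}(q)/2 \qquad\text{for all } j\notin I.
\]
Conditionally on $Z_{q}$, this event has probability $\pi(q)$. Hence, the variables $\chi_{q}$ and $Z_{q}$, for $q\in\Dcal$, are all independent. The series $\sum_{q}\chi_{q}\Phi^{s}(q)$ has independent terms in $[0,1]$ and infinite expectation, so it diverges almost surely.

Let $U_{q}\subseteq\T^{k}$ be the open box centered at zero with side lengths $b_{l}=\psi_{i_{l}}(q)/C$, for $1\leq l\leq k$. A ball of radius $r$ contains a proportion at most $\prod_{l}\min\{1,2r/b_{l}\}$ of it. Thus, up to constant factors,
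\[
\frac{I_{s}(U_{q})}{\leb(U_{q})^{2}}
\ll\int_{0}^{b_{p+1}}\frac{r^{p-s}\,\dd r}{b_{1}\cdots b_{p+1}}+\int_{b_{p+1}}^{\infty}\frac{r^{p-s-1}\,\dd r}{b_{1}\cdots b_{p}}
\ll\frac{1}{\Phi^{s}(q)}.
\]
We apply Persson's theorem conditionally on $(\chi_{q})$. Almost surely, the points $u\in V$ that lie in $Z_{q}+U_{q}$ for infinitely many $q$ with $\chi_{q}=1$ form a set of dimension at least $s$.

Let $u$ be such a point, and let $x\in P$ lie above it. As $V$ is open, $Z_{q}\in V$ for all but finitely many of these $q$. Then, \eqref{eq:triangular} gives $|\ph_{j}(u)-\ph_{j}(Z_{q})|\leq\psi_{j}(q)/2$ for $j\notin I$, so that $x\in X_{q}+R(q)$. Hence, $x\in\Ecal(\Xseq,\Psi)$. The projection $x\mapsto u$ is Lipschitz, so $\Ecal(\Xseq,\Psi)\cap P$ has dimension at least $s$. Theorem~\ref{thm:manifold} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the approximation on fractal sets}\label{sec:fractal}
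%%%%%%%%%%%%%%%%%%%%%%%%%%

We now assume that all the $\psi_{i}$ are equal to a single function $\psi$ that tends to zero, and we write $\Wcal(A,\psi)$ accordingly. Let
\[
\rho=\inf\Bigl\{t\in[0,d] \:\Big|\: \sum_{q}\psi(q)^{t}<\infty\Bigr\},
\]
with $\inf\emptyset=d$. For independent points, bounds of the following type are known, see~\cite{BD,JJKLSX,LSX}. We give the short derivation in our setting.

\begin{thm}\label{thm:fractal}
Let $G\subseteq\T^{d}$ be a nonempty Souslin set. For Lebesgue almost every matrix $A$, the set $\Wcal(A,\psi)\cap G$ is empty if $\Pdim G+\rho<d$, and otherwise satisfies
\[
\Hdim G+\rho-d\leq\Hdim(\Wcal(A,\psi)\cap G)\leq\Pdim G+\rho-d.
\]
\end{thm}

\begin{proof}
The upper bound is trivial if $\rho=d$. Otherwise, let $\gamma>\Pdim G$, and cover $G$ by countably many sets $F$ with upper box dimension less than $\gamma$. The box $Aq+R(q)$ meets such a set with probability $O(\psi(q)^{d-\gamma})$. If $s\geq 0$ and $s>\gamma+\rho-d$, the sum of $\psi(q)^{s}$ over the boxes that meet $F$ thus has finite expectation, and $\hau^{s}(\Wcal(A,\psi)\cap F)=0$ almost surely. This gives the upper bound and, with $s=0$, the emptiness.

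Now, let $0<s<\Hdim G+\rho-d$. Choose $t$, $t'$ and $\eta>0$ with
\[
d-\rho+\eta<t<t'<\Hdim G-s.
\]
By~\eqref{eq:hawkes} and~\eqref{eq:percinter}, the set $G$ meets $Q_{s}\cap Q'_{t'}$ with positive probability. By Fubini's theorem and~\eqref{eq:hawkes}, we have $\Hdim(G\cap Q_{s})\geq t'$ on an event of positive probability. On this event, every countable cover of $G\cap Q_{s}$ contains a set $F$ whose Hausdorff dimension, hence whose lower box dimension, exceeds $t$. Then, $\leb(F+R(q))\geq\psi(q)^{d-t}$ for all but finitely many $q$, and $\Sigma_{\eta}(F)=\infty$ because $d-t+\eta<\rho$. So $G\cap Q_{s}$ is not $\eta$-thin. By Theorem~\ref{thm:hit} and Fubini's theorem, \eqref{eq:defsigma} holds with $s$ in place of $t$. We conclude with Theorem~\ref{thm:transfer}.
\end{proof}

\begin{cor}\label{cor:sequence}
Let $(a_{n})_{n\geq 1}$ be any sequence of distinct positive integers, and let $G\subseteq\T^{d}$ be a nonempty Souslin set. For Lebesgue almost every $\alpha\in\R^{d}$ and for every $\nu\geq 1/d$, the set
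\[
\left\{\xi\in G \:\bigl|\: \|a_{n}\alpha-\xi\|<n^{-\nu} \text{ for i.m. } n\geq 1\right\}
\]
is empty if $\Pdim G<d-1/\nu$, and nonempty if $\Pdim G>d-1/\nu$. In the latter case, if $\Hdim G=\Pdim G$, its Hausdorff dimension is $1/\nu+\Hdim G-d$.
\end{cor}

\begin{proof}
The sets decrease with $\nu$, so it suffices to treat each rational $\nu$. Take $m=1$, let $\psi(a_{n})=\min\{n^{-\nu},1/2\}$, and let $\psi$ vanish elsewhere. Then $\rho=1/\nu$, and Theorem~\ref{thm:fractal} gives everything except the nonemptiness.

Suppose that $\Pdim G>d-1/\nu+\eta$ for some $\eta>0$. Every countable cover of $G$ contains a set $F$ whose upper box dimension exceeds this value. For arbitrarily small $r$, the $r$-neighborhood of $F$ thus has measure at least $r^{1/\nu-\eta}$. With $N=\lfloor r^{-1/\nu}\rfloor$, each index $n\in(N/2,N]$ contributes at least $r^{1/\nu}$ to $\Sigma_{\eta}(F)$, for a total of at least $1/4$. Hence, $\Sigma_{\eta}(F)=\infty$, and Theorem~\ref{thm:hit} applies.
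\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and further problems}\label{sec:remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sharpness of the assumptions}\label{subsec:sharp}

Duffin and Schaeffer~\cite{DS} constructed a function $\theta:\N\to[0,1/2]$ with $\sum_{q}\theta(q)=\infty$ such that, for almost every $\alpha$, the inequality $\|q\alpha\|<\theta(q)$ has only finitely many solutions. This function necessarily tends to zero. We extend it by zero to the negative integers.

Take $d=m=1$ and $\psi=\theta$. The singleton $\{0\}$ is not $0$-thin, and yet it almost never meets $\Wcal(\alpha,\theta)$. So Theorem~\ref{thm:hit}(\ref{item:hit2}) fails for $\eta=0$.

Now take $d=2$, $m=1$ and $G=\T\times\{0\}$. Let $\psi_{2}=\theta$, and let $\psi_{1}\geq\psi_{2}$ have the same support and tend to zero so slowly that $\sum_{q}\psi_{1}(q)\psi_{2}(q)=\infty$. By the Borel--Cantelli lemma and Fubini's theorem, $\Ecal(\Xseq,\Psi)$ almost surely contains almost every point of the circle $G$. However, $\Wcal(A,\Psi)\cap G$ is empty for almost every $A$. So Theorems~\ref{thm:transfer} and~\ref{thm:manifold} both fail without the second condition of Definition~\ref{df:moderate}.

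\subsection{Real multipliers and specific matrices}

The proof in Section~\ref{sec:meansquare} relies on unique factorization, and does not answer the following question.

\begin{pb}
Does Corollary~\ref{cor:sequence} hold for every sequence of real numbers with $a_{n+1}\geq a_{n}+1$?
\end{pb}

Our exceptional sets of matrices depend on $G$, and the method says nothing about any given matrix.

\begin{pb}
Does~\eqref{eq:cantor} hold for $a_{n}=n$ and every algebraic irrational $\alpha$, in the range where its right-hand side is positive?
\end{pb}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%

The only arithmetic input is the next estimate, which is proved in Section~\ref{sec:meansquare}. Its constant does not depend on the size of the vectors $q$.

\begin{prp}\label{prp:meansquare}
For every $\eps>0$, there is a real $C_{\eps}$ with the following property. If $\Qcal\subseteq\Z^{m}_{*}$ has $N$ elements, and $g$ is a trigonometric polynomial on $\T^{d}$ whose frequencies $h$ satisfy $0<|h|_{\infty}\leq H$, then
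\[
\int_{\T^{d\times m}}\biggl|\sum_{q\in\Qcal}g(Aq)\biggr|^{2}\,\dd A\leq C_{\eps}(NH)^{\eps}\,N\,\|g\|_{2}^{2}.
\]
\end{prp}

\subsection{Proof of Theorem~\ref{thm:hit}}\label{subsec:proofhit}

The box $Y_{q}+R(q)$ meets a set $F$ if and only if $Y_{q}\in F+R(q)$. Hence, part~(\ref{item:hit1}) follows from the Borel--Cantelli lemma. For part~(\ref{item:hit2}), we need a converse.

\begin{lem}\label{lem:visits}
Let $\Psi$ be moderate, and let $\Yseq$ be the Kronecker family or the independent family. If $\eta>0$ and $\Sigma_{\eta}(F)=\infty$, then almost surely $Y_{q}\in F+R(q)$ for infinitely many $q$.
\end{lem}

\begin{proof}
For the independent family, this is the second Borel--Cantelli lemma, because $\Sigma_{0}\geq\Sigma_{\eta}$. We turn to the Kronecker family.

For $\bj=(j_{1},\ldots,j_{d})\in\N^{d}$, let $\Dcal_{\bj}$ be the set of all $q$ such that $2^{-j_{i}}<\psi_{i}(q)\leq 2^{1-j_{i}}$ for every $i$. These classes are finite and partition $\Dcal$; we discard the empty ones. Write $j=\min_{i}j_{i}$ and $J=Lj+1$. Since $\Psi$ is moderate, $j_{i}\leq J$ for every $i$. In particular, at most $J^{d}$ classes share a given value of $j$.

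Let $S_{\bj}$ be the open box centered at zero with side lengths $2^{-j_{i}}$, and let $\lambda_{\bj}=\leb(F+S_{\bj})$. As $F$ is nonempty, $\lambda_{\bj}\geq 2^{-dJ}$. For $q\in\Dcal_{\bj}$, the box $R(q)$ contains $S_{\bj}+S_{\bj}$ and is covered by $5^{d}$ translates of $S_{\bj}$. Therefore,
\[
\infty=\Sigma_{\eta}(F)\leq 2^{\eta}5^{d}\sum_{\bj}2^{-\eta j}\,\lambda_{\bj}\,\#\Dcal_{\bj}.
\]
The series $\sum_{\bj}2^{-\eta j/2}$ converges, so infinitely many classes satisfy
\begin{equation}\label{eq:goodclass}
\lambda_{\bj}\,\#\Dcal_{\bj}\geq 2^{\eta j/2}.
\end{equation}
Fix one of them, and write $S=S_{\bj}$ and $\lambda=\lambda_{\bj}$. Choose a subset $\Qcal$ of $\Dcal_{\bj}$ with exactly $N=\lceil 2^{\eta j/2}/\lambda\rceil$ elements, and let $H=2^{J}N$. Then $NH\leq 2^{\kappa j}$, where $\kappa$ depends only on $d$, $L$ and $\eta$.

Consider the function
\[
f=\ind_{F+S}*\frac{\ind_{S}}{\leb(S)}.
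\]
It takes values in $[0,1]$, has mean $\lambda$, and vanishes outside $F+S+S$. Write $f=\lambda+g+w$, where $g$ collects the frequencies with $0<|h|_{\infty}\leq H$, and $w$ the higher ones. We have $\|g\|_{2}^{2}\leq\lambda$. When $|h|_{\infty}>H$, the Fourier coefficient of $\ind_{S}/\leb(S)$ at $h$ has modulus at most $2^{J}/H=1/N$. So $\|w\|_{2}\leq\sqrt{\lambda}/N$, by Parseval's identity. We apply Proposition~\ref{prp:meansquare} to $g$ with $\eps=\eta/(4\kappa)$, and the triangle inequality to $w$. In $L^{2}(\dd A)$, this gives
\[
\biggl\|\sum_{q\in\Qcal}f(Aq)-N\lambda\biggr\|_{2}\leq\bigl(C_{\eps}2^{\eta j/4}N\lambda\bigr)^{1/2}+\lambda^{1/2}.
\]
If $Aq\notin F+R(q)$ for every $q\in\Dcal_{\bj}$, then the sum over $\Qcal$ vanishes. By Chebyshev's inequality, this happens with probability at most
\[
\frac{2(C_{\eps}+1)2^{\eta j/4}}{N\lambda}\leq 2(C_{\eps}+1)2^{-\eta j/4}.
\]
These bounds are summable over the classes. Almost surely, all but finitely many of the classes that satisfy~\eqref{eq:goodclass} thus contain a vector $q$ with $Aq\in F+R(q)$.
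\end{proof}

We now carry out the Baire category argument of~\cite{KPX} in a parametrization of $G$. Write $G=\gamma(\Omega)$, where $\Omega$ is a Polish space and $\gamma$ is continuous. Let $O$ be the union of all open subsets of $\Omega$ whose image is $\eta$-thin. It is the union of countably many of them, so $\gamma(O)$ is $\eta$-thin. As $G$ is not, the closed set $\Omega'=\Omega\setminus O$ is nonempty.

Let $V$ be an open set that meets $\Omega'$. Then, $\gamma(V)$ is not $\eta$-thin and is contained in $\gamma(V\cap\Omega')\cup\gamma(O)$, so $\Sigma_{\eta}(\gamma(V\cap\Omega'))=\infty$. By Lemma~\ref{lem:visits}, almost surely, $Y_{q}+R(q)$ meets $\gamma(V\cap\Omega')$ for infinitely many $q$. This holds simultaneously for all such $V$ in a countable base of $\Omega$. Hence, almost surely, each of the relatively open sets
\[
\left\{z\in\Omega' \:\bigl|\: \gamma(z)\in Y_{q}+R(q) \text{ for some } q \text{ with } |q|\geq n\right\}, \qquad n\geq 1,
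\]
is dense in $\Omega'$. By Baire's theorem, they have a common point $z$, and $\gamma(z)$ belongs to $\Ecal(\Yseq,\Psi)\cap G$.

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{subsec:prooftransfer}

Write $\sigma=\sigma(G,\Psi)$, and let $\Yseq$ be a uniform family. If $\sigma<t<d$, Fubini's theorem shows that, for almost every value of $\Yseq$, the Souslin set $\Ecal(\Yseq,\Psi)\cap G$ meets $Q_{t}$ with probability zero. By~\eqref{eq:hawkes}, its dimension is at most $t$. This proves the upper bound.

Now let $\Yseq$ be the Kronecker family or the independent family, and let $0<s<\sigma$. There are a real $t>s$ and a uniform family $\Yseq'$ for which~\eqref{eq:defsigma} holds. Put $\eta=t-s$, and take $\Yseq'$, $Q_{s}$ and $Q'_{\eta}$ independent. By~\eqref{eq:percinter} and Fubini's theorem, there is a Borel collection $\Kcal$ of compact sets such that $\prob(Q_{s}\in\Kcal)>0$ and
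\begin{equation}\label{eq:goodK}
\prob(\Ecal(\Yseq',\Psi)\cap G\cap\Gamma\cap Q'_{\eta}\neq\emptyset)>0 \qquad\text{for all } \Gamma\in\Kcal.
\end{equation}

We claim that $G\cap\Gamma$ is not $\eta$-thin when $\Gamma\in\Kcal$. Indeed, for any set $F$, by~\eqref{eq:percball} and independence, the box $Y'_{q}+R(q)$ meets both $F$ and $Q'_{\eta}$ with probability at most
\[
6^{d}\,\bpsi(q)^{\eta}\,\leb(F+R(q)).
\]
If $\Sigma_{\eta}(F)<\infty$, the set $\Ecal(\Yseq',\Psi)\cap F\cap Q'_{\eta}$ is thus almost surely empty. A countable cover of $G\cap\Gamma$ by such sets would contradict~\eqref{eq:goodK}.

By Theorem~\ref{thm:hit}(\ref{item:hit2}), for each $\Gamma\in\Kcal$, the set $\Ecal(\Yseq,\Psi)$ almost surely meets $G\cap\Gamma$. Applying Fubini's theorem once more, we find that, for almost every value of $\Yseq$, the set $\Ecal(\Yseq,\Psi)\cap G$ meets $Q_{s}$ with probability at least $\prob(Q_{s}\in\Kcal)>0$. By~\eqref{eq:hawkes}, its dimension is at least $s$. We conclude by letting $s$ increase to $\sigma$ along a sequence.

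%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A mean square estimate for sums of dilates}\label{sec:meansquare}
%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Proposition~\ref{prp:meansquare}. We begin with a bound for multiplicative convolutions. Its proof combines H\"older's inequality and the divisor bound with Bohr's classical device of viewing the primes as independent variables, which is used for GCD sums in~\cite{ABS,LR}.

\begin{lem}\label{lem:convolution}
For every $\eps>0$, there is a real $c_{\eps}$ such that, for every finite set $\Acal$ of positive integers and all complex numbers $(z_{b})_{1\leq b\leq H}$,
\[
\sum_{n\geq 1}\biggl|\sum_{\substack{a\in\Acal,\ b\leq H\\ ab=n}}z_{b}\biggr|^{2}\leq c_{\eps}H^{\eps}(\#\Acal)^{1+\eps}\sum_{b\leq H}|z_{b}|^{2}.
\]
\end{lem}

\begin{proof}
Let $\omega$ be the completely multiplicative random function whose values at the primes are independent and uniform on the unit circle. The variables $\omega(n)$ are orthonormal. The left-hand side is thus $\esp[|P|^{2}|Z|^{2}]$, where
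\[
P=\sum_{a\in\Acal}\omega(a) \qquad\text{and}\qquad Z=\sum_{b\leq H}z_{b}\,\omega(b).
\]
Fix an integer $\ell\geq\max\{2,1/\eps\}$. As $|P|\leq\#\Acal$ and $\esp|P|^{2}=\#\Acal$, we have
\[
\bigl(\esp|P|^{2\ell/(\ell-1)}\bigr)^{(\ell-1)/\ell}\leq(\#\Acal)^{1+1/\ell}.
\]
An integer $n\leq H^{\ell}$ has $O_{\eps}(H^{\ell\eps})$ ordered factorizations into $\ell$ factors. By the Cauchy--Schwarz inequality,
\[
\esp|Z|^{2\ell}=\sum_{n\leq H^{\ell}}\biggl|\sum_{b_{1}\cdots b_{\ell}=n}z_{b_{1}}\cdots z_{b_{\ell}}\biggr|^{2}
\ll_{\eps}H^{\ell\eps}\biggl(\sum_{b\leq H}|z_{b}|^{2}\biggr)^{\ell}.
\]
The lemma follows from H\"older's inequality with exponents $\ell/(\ell-1)$ and $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:meansquare}]
Every nonzero integer vector is, in a unique way, a positive multiple of a primitive vector. For primitive $u\in\Z^{m}$ and $v\in\Z^{d}$, and for $n\geq 1$, set
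\[
\Acal_{u}=\{a\geq 1 \:|\: au\in\Qcal\}
\qquad\text{and}\qquad
\beta_{u,v}(n)=\sum_{\substack{a\in\Acal_{u},\ b\leq H\\ ab=n}}\widehat{g}(bv).
\]
The function $A\mapsto\exp(2\pi i\,h\cdot Aq)$ is the character of $\T^{d\times m}$ indexed by the integer matrix $hq^{\top}$. If $q=au$ and $h=bv$, this matrix is $ab\,vu^{\top}$. It determines $ab$, which is the greatest common divisor of its entries, and it determines the pair $(u,v)$ up to a common sign. The Fourier coefficient of $A\mapsto\sum_{q\in\Qcal}g(Aq)$ at $n\,vu^{\top}$ is therefore $\beta_{u,v}(n)+\beta_{-u,-v}(n)$, and there are no other frequencies. By Parseval's identity and Lemma~\ref{lem:convolution}, the integral to be estimated is at most
\[
2\sum_{u,v}\sum_{n\geq 1}|\beta_{u,v}(n)|^{2}
\leq 2c_{\eps}(NH)^{\eps}\sum_{u}\#\Acal_{u}\sum_{v}\sum_{b\leq H}|\widehat{g}(bv)|^{2}
=2c_{\eps}(NH)^{\eps}N\|g\|_{2}^{2}.\qedhere
\]
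\end{proof}

\end{document}
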